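\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof :} }
\newcommand{\fin}{\hfill$\diamond$\medskip}

\begin{document}

\title{\bf The sharp rate of transience of random walks\\ on 2d-oriented lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract:}
\end{center}
Direct the horizontal line of $\Z^2$ at level $y$ to the right with probability $f(T^yx)$, where $T$ preserves a probability measure, and to the left otherwise. Guillotin-Plantard and Le Ny showed that the simple random walk is transient when $(f(1-f))^{-1/2}$ is integrable. We replace transience by an optimal decay rate, and drop the integrability condition. Whenever the ergodic average $\bar v$ of $4f(1-f)$ is positive, almost every lattice has all its $n$-step probabilities from the origin bounded by $(K\bar v^{-1/2}+o(1))\,n^{-5/4}\sqrt{\log\log n}$. The constant $K$ is given by a variational formula and is optimal: for i.i.d.\ orientations, among others, the return probability obeys an exact law of the iterated logarithm. The integrability condition turns out to be the sharp moment condition for the averaged return probability to be $O(n^{-5/4})$. We also prove quenched and annealed local limit theorems.

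\section{Introduction}

Random walks on horizontally oriented lattices are a discrete form of the model of Matheron and de Marsily \cite{MM} for transport in layered media. Campanino and P\'etritis \cite{CP} proved that the walk is recurrent for alternating orientations and transient for symmetric i.i.d.\ ones. Guillotin-Plantard and Le Ny \cite{GL} extended the transience to orientations generated by a dynamical system, under condition (\ref{C}) below. They also conjectured that a local limit theorem holds under this condition.

The qualitative question is now well understood. P\`ene \cite{P} weakened (\ref{C}) and treated stationary orientations with suitable decorrelation. Br\'emont \cite{B1,B2} found a recurrence criterion valid for every fixed orientation, in terms of the dispersion of its partial sums, and applied it to rotations in \cite{B3}. That criterion decides whether the Green function is finite, but does not estimate the law of the walk at a given time. On the quantitative side, Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS} proved that for i.i.d.\ orientations the return probability, {\em averaged over the lattice}, is equivalent to a constant times $n^{-5/4}$. For a fixed i.i.d.\ scenery, Guillotin-Plantard, Hu and Schapira \cite{GHS} described the weak limit points of the related random walk in random scenery at the scale $n^{3/4}\sqrt{\log\log n}$.

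In this paper we find the optimal decay of the transition probabilities {\em on a fixed lattice}, for an arbitrary generating system. It is governed by the rare times at which the walk is concentrated on the smaller horizontal scale $n^{3/4}/\sqrt{\log\log n}$. We also show that (\ref{C}) is the right hypothesis for the averaged bound $O(n^{-5/4})$. The matching local limit theorem holds as soon as the Birkhoff sums have a limit in law at the diffusive scale, and it can fail otherwise.

Section 2 contains the model and the statements, Section 3 the proofs, and Section 4 the examples.

\section{Model and results}

\subsection{Dynamically oriented lattices}

We use the setting of \cite{GL}. Let $T$ be an invertible measure preserving transformation of a probability space $(E,\mathcal A,\mu)$, with invariant $\sigma$-algebra $\mathcal I$, and let $f:E\to[0,1]$ be measurable. Under $\pee^{(x)}$, the signs $\eps_y\in\{-1,+1\}$, $y\in\Z$, are independent, with $\pee^{(x)}[\eps_y=1]=f(T^yx)$. We put $\pee_\mu=\int\pee^{(x)}d\mu(x)$ and
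\[
v=4f(1-f),\qquad \bar v=\E_\mu[v\,|\,\mathcal I].
\]
Thus $v(T^yx)$ is the variance of $\eps_y$ under $\pee^{(x)}$. Let $S:\R\to\Z$ be the right-continuous step function with $S(0)=0$ and a jump $\eps_y$ at each integer $y$.

Given $\eps$, the simple random walk $M_n=(X_n,Y_n)$ jumps from $(j,y)$ to each of $(j,y+1)$, $(j,y-1)$ and $(j+\eps_y,y)$ with probability $1/3$. Its law is $\bP_y$ when it starts from $(0,y)$, and $\bP=\bP_0$. We study the following functions of $\eps$:
\[
p_n(j,y)=\bP[M_n=(j,y)],\qquad p_n^*=\max_{j,y}p_n(j,y).
\]
Theorem 1 of \cite{GL} states that the walk is almost surely transient if $\int f\,d\mu=1/2$ and
\begin{equation}\label{C}
\int_E v^{-1/2}\,d\mu<\infty .
\end{equation}

\subsection{Rate of transience}

Let $(b_s)_{0\le s\le1}$ be a standard Brownian bridge. Define
\begin{equation}\label{kappa}
\kappa=\sup\Big\{\bE\Big[\Big(\int_0^1V(b_s)\,ds\Big)^{-1/2}\Big]\ :\ \int_\R\frac{d\xi}{V(\xi)}\le1\Big\},
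\qquad K=\frac{3\cdot6^{1/4}}{\pi}\,\kappa ,
\end{equation}
the supremum being over Borel functions $V:\R\to(0,\infty]$. We shall check that $0<\kappa<\infty$. Throughout, $\cB$ denotes a two-sided standard Brownian motion.

\begin{theorem}[Law of the iterated logarithm]\label{T1}
Assume that $\bar v>0$ $\mu$-a.e.
\begin{enumerate}
\item For $\mu$-a.e.\ $x$ and $\pee^{(x)}$-a.e.\ $\eps$,
\[
\limsup_{n\to\infty}\frac{n^{5/4}\,p_n^*}{\sqrt{\log\log n}}\le\frac K{\sqrt{\bar v(x)}} .
\]
\item Suppose in addition that, for some $\varsigma>0$, orientations with law $\pee_\mu$ can be coupled with $\cB$ so that almost surely
\begin{equation}\label{SA}
S(y)=\varsigma\cB(y)+o\big(\sqrt{|y|/\log\log|y|}\,\big),\qquad|y|\to\infty .
\end{equation}
Then, $\pee_\mu$-almost surely,
\[
\limsup_{n\to\infty}\frac{n^{5/4}\,p_n(0,0)}{\sqrt{\log\log n}}
=\limsup_{n\to\infty}\frac{n^{5/4}\,p_n^*}{\sqrt{\log\log n}}=\frac K\varsigma .
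\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Annealed rate]\label{T2}
\begin{enumerate}
\item There is an absolute constant $C$ such that, for every system, every $f$ and every $n\ge1$,
\[
\E_\mu[p_n^*]\le C\,n^{-5/4}\int_Ev^{-1/2}\,d\mu .
\]
\item Every law on $(0,1]$ whose moment of order $-1/2$ is infinite is the law of $v$ for some (non-ergodic) system with $\int f\,d\mu=1/2$ and $n^{5/4}\,\E_\mu[p_{2n}(0,0)]\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item Condition (\ref{C}) implies $\bar v>0$, and the bound in Theorem \ref{T1} is summable. So Theorem \ref{T1} contains both parts of Theorem 1 of \cite{GL}. Transience alone can also be approached through Br\'emont's criterion; the new content is the rate and its constant.
\item For an ergodic system, the hypothesis $\bar v>0$ only says that $f$ is not an indicator function. It cannot be omitted, since the alternating lattice is recurrent.
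\item For every value of $\bar v\in(0,1]$, there is an ergodic system with equality in the first part of Theorem \ref{T1} (Section 4). The i.i.d.\ lattice of \cite{CP} is the case $\bar v=\varsigma=1$.
\end{enumerate}

\subsection{Local limit theorems in the ergodic case}

From now on, $m=\sqrt{2n/3}$ is the standard deviation of $Y_n$, and $B$ is a standard Brownian motion independent of everything else.

\begin{theorem}[Local limit theorem]\label{T3}
Assume that the system is ergodic and that $\bar v>0$. Assume that under $\mu$ the rescaled Birkhoff sums $\xi\mapsto m^{-1/2}\,\E^{(x)}[S(m\xi)]$ of $2f-1$ converge in law in $L^2_{\rm loc}(\R)$ to some process $\Sigma$, possibly zero. Let $W=\Sigma+\sqrt{\bar v}\,\cB$, with $\cB$ independent of $\Sigma$.
\begin{enumerate}
\item Almost surely, the conditional law given $W$ of
\[
\Big(\int_0^{B_1}W(\xi)\,d\xi-\int_0^1W(B_s)\,dB_s,\ B_1\Big)
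\]
has a bounded continuous density $q_W$, and $q_W(0,0)>0$.
\item If $j_n+y_n\equiv n \pmod 2$, $j_n/m^{3/2}\to z$ and $y_n/m\to\xi$, then $\frac12m^{5/2}p_n(j_n,y_n)$ converges in law under $\pee_\mu$ to $q_W(z,\xi)$.
\item Under (\ref{C}) the expectations converge as well. In particular, $n^{5/4}\,\E_\mu[p_{2n}(0,0)]$ has a finite positive limit.
\end{enumerate}
\end{theorem}

For $f\equiv1/2$, the last assertion is the result of \cite{CGPS}. Convergence in law of non-local quenched quantities in random shear flows was studied by Gaudron \cite{G}.

\section{Proofs}

Sections 3.1 and 3.2 concern arbitrary deterministic orientations. Constants $c,C>0$ may change from line to line; in Section 3.1 they are absolute. For a bounded interval $J$ and $g\in L^2(J)$, put
\[
d(g,J)^2=\min_{\alpha,\beta}\frac1{|J|}\int_J(g(\xi)-\alpha-\beta\xi)^2d\xi,\qquad\sigma(J)=1+d(S,J).
\]
The number $\sigma(J)$ depends only on the signs at interior points of $J$. For non-overlapping intervals $J_i\subset J$,
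\begin{equation}\label{super}
|J|\,d(g,J)^2\ge\sum_i|J_i|\,d(g,J_i)^2 .
\end{equation}
Wei \cite{W} used this distance to affine functions to bound the $L^2$ dissipation of periodic shear flows. Lemma \ref{L1} is a local $\ell^1$ analogue in discrete time. Its proof is in the spirit of hypocoercivity, see \cite{BC}.

\subsection{Fourier transform of the horizontal component}

Let $P_\theta u(y)=\frac13\big(u(y+1)+u(y-1)+e^{i\theta\eps_y}u(y)\big)$. The kernel $P_\theta^n(y,z)=\bE_y[e^{i\theta X_n};Y_n=z]$ is symmetric, and its modulus is at most $P_0^n(y,z)$, the kernel of the lazy walk $Y$. Since $X_n+Y_n\equiv n\pmod2$,
\begin{equation}\label{inv}
p_n(j,y)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\theta j}P_\theta^n(0,y)\,d\theta\qquad\text{if }j+y\equiv n \pmod 2 .
\end{equation}
We always take $|\theta|\le\pi/2$. Set $\Lambda_n(y)=\sum_z|P_\theta^n(y,z)|\le1$. Then
\begin{equation}\label{sub}
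\Lambda_{n+k}(y)\le\sum_z|P_\theta^n(y,z)|\,\Lambda_k(z),\qquad
|P_\theta^n(y,z)|\le Cn^{-1/2}\Lambda_{\lfloor n/2\rfloor}(y).
\end{equation}
In particular, $\Lambda_n$ is non-increasing in $n$. An interval $I$ with integer endpoints is called {\em good} if $|\theta|\,|I|\,\sigma(I)\ge1$.

\begin{lemma}\label{L1}
There is an absolute constant $c_0\in(0,1)$ such that $\Lambda_{6r^2}(y_0)\le1-c_0$ whenever $y_0$ lies in a good interval of length $r$.
\end{lemma}

\pf We may assume that $\theta>0$ and that the interval is $I=[0,r]$. Let $\eta\le1/4$ be a small absolute constant, chosen at the end. From $P_\theta^2(y,y)=(2+e^{2i\theta\eps_y})/9$ we get $\Lambda_2\le1-c\theta^2$. This settles the case $\theta r\ge\eta$. Assume then that $\theta r<\eta$, which forces $r\ge2$.

{\em Step 1: two test functions.} Let $R_y=S(y)-\alpha-\beta y$, $0\le y<r$, be the residuals of the discrete least squares fit, and let $\rho^2=r^{-1}\sum R_y^2$. Write $\nabla u(y)=u(y+1)-u(y)$ for $0\le y<r$. The function $\psi(y)=6y(r-y)/(r^3-r)$ is a probability on $\{0,\dots,r\}$. Since $\nabla\psi$ is affine, $\sum R\nabla\psi=0$. Summing by parts gives $\beta=\sum\psi(y)\eps_y\in[-1,1]$. Hence $\sigma(I)\le\rho+2$, and $\theta r\rho\ge1/2$.

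Put $\phi(y)=(r^2\rho)^{-1}\sum_{0\le z<y}R_z$ for $0\le y\le r$. Both $\phi$ and $\psi$ vanish at $0$ and $r$, are bounded by $C/r$, and have gradients of $\ell^2$ norm at most $Cr^{-3/2}$. Moreover,
\[
\sum\phi=0,\qquad\sum R\nabla\phi=\rho/r .
\]
Let $\zeta=\frac13(2+\cos\theta+i\beta\sin\theta)$ and $\gamma=\rho r^{-1}\sin\theta$. Then $1-\theta^2/6\le|\zeta|\le1$ and $1/(\pi r^2)\le\gamma\le1$. For $\chi\in\{\phi,\psi\}$, the identity $\eps_y=\beta+R_y-R_{y-1}$ and summation by parts give
\begin{equation}\label{ibp}
\sum\chi P_\theta u=\zeta\sum\chi u-\frac13\sum\nabla u\nabla\chi-\frac{i\sin\theta}3\sum R\,\nabla(u\chi).
\end{equation}

{\em Step 2: a solution is controlled by its gradient.} Let $u_k=P_\theta^ku_0$ and
\[
\mathsf a_k=\sum\psi u_k,\qquad\mathsf b_k=\sum\phi u_k,\qquad\omega_k^2=r\sum_{0\le y<r}|\nabla u_k(y)|^2 .
\]
We have $|u_k-\mathsf a_k|\le\omega_k$ on $I$, hence $|\mathsf b_k|\le C\omega_k$. By the Cauchy--Schwarz inequality,
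\[
\sum\nabla u_k\nabla\chi=O(r^{-2}\omega_k),\qquad
\sum R\,\nabla(u_k\chi)=\mathsf a_k\sum R\nabla\chi+O(\rho\,\omega_k/r).
\]
So (\ref{ibp}) becomes
\[
\mathsf a_{k+1}=\zeta\mathsf a_k+O(\gamma\omega_k),\qquad
\mathsf b_{k+1}=\zeta\mathsf b_k-\tfrac i3\gamma\,\mathsf a_k+O(\gamma\omega_k).
\]
Iterating $\tau=\lceil1/\gamma\rceil\le4r^2$ times gives
\[
\mathsf b_{k+\tau}=\zeta^\tau\mathsf b_k-\tfrac i3\gamma\tau\zeta^{\tau-1}\mathsf a_k+O\Big(\frac1\tau\sum_{0\le l<\tau}\omega_{k+l}\Big).
\]
As $\gamma\tau\ge1$ and $|\zeta|^\tau\ge1/2$, we get $|\mathsf a_k|\le C(\omega_k+\omega_{k+\tau}+\tau^{-1}\sum_{l<\tau}\omega_{k+l})$. Therefore
\begin{equation}\label{obs}
\sum_{k<r^2}\max_I|u_k|^2\le C\sum_{k<5r^2}\omega_k^2 .
\end{equation}

{\em Step 3: loss of mass.} Write $N=6r^2$ and $\Lambda_N(y_0)=1-\delta$. Choose $u_0$ of modulus one with $u_N(y_0)=1-\delta$. Let $D_k=P_0|u_k|^2-|u_{k+1}|^2$. Then $D_k(y)$ is the variance of the three numbers $u_k(y\pm1)$, $e^{i\theta\eps_y}u_k(y)$. Thus $D_k\ge0$ and $|\nabla u_k|^2\le18D_k+2\theta^2$. Iterating the identity $1-|u_{k+1}|^2=P_0(1-|u_k|^2)+D_k$, we obtain
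\[
\sum_{k<N}P_0^{N-1-k}D_k(y_0)\le2\delta,\qquad P_0^{N-k}(1-|u_k|^2)(y_0)\le2\delta .
\]
Now $P_0^l(y_0,y)\ge c/r$ for $y\in I$ and $r^2\le l\le6r^2$. Hence the right side of (\ref{obs}) is at most $Cr^2(\delta+\eta^2)$, and its left side is at least $r^2(1-C\delta)$. For $\eta$ small enough, this forces $\delta\ge c$. \fin

An {\em $r$-block} is an interval $[jr,(j+1)r]$ with $j\in\Z$ and $r$ a positive integer. For $k^3\le n$, let $\Phi_{n,k}$ be the largest $\Phi$ such that, for some $r$, each of $[-\sqrt{n/k},0]$ and $[0,\sqrt{n/k}]$ contains $k$ distinct $r$-blocks $I$ with $r\sigma(I)\ge\Phi$. For $k^3>n$, put $\Phi_{n,k}=1/2$. Then $\Phi_{n,k}$ is non-decreasing in $n$. The choice $r=\lfloor\sqrt n\,k^{-3/2}\rfloor$ shows that
\begin{equation}\label{triv}
\Phi_{n,k}\ge\tfrac12\sqrt n\,k^{-3/2}.
\end{equation}

\begin{proposition}\label{P1}
For every orientation and every $n\ge1$,
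\[
\max_y|P_\theta^n(0,y)|\le\frac C{\sqrt n}\sum_{k\ge1}e^{-ck}\,\mathbf 1_{|\theta|\Phi_{n,k}<1},
\qquad p_n^*\le\frac C{\sqrt n}\sum_{k\ge1}\frac{e^{-ck}}{\Phi_{n,k}} .
\]
\end{proposition}

\pf Fix $r$ and let $N=6r^2$. Let $H$ be the number of $l\ge0$ such that $(l+1)N\le n/2$ and $Y_{lN}$ lies in a good $r$-block. Kill the chain $(Y_{lN})_l$ on a step from $y$ to $z$ with probability $1-|P_\theta^N(y,z)|/P_0^N(y,z)$. By (\ref{sub}), the probability of surviving $\lfloor n/(2N)\rfloor$ steps is at least $\Lambda_{\lfloor n/2\rfloor}(0)$. By Lemma \ref{L1}, each step from a good block is fatal with conditional probability at least $c_0$. So for every $h\ge0$,
\begin{equation}\label{kill}
\Lambda_{\lfloor n/2\rfloor}(0)\le(1-c_0)^h+\bP[H<h].
\end{equation}

Suppose that $|\theta|\Phi_{n,k}\ge1$ and $k\ge3$. The definition of $\Phi_{n,k}$ provides $2k$ good $r$-blocks, with $N\le6n/k^3<n/4$. Except with probability $Ce^{-ck}$, the walk $Y$ leaves $[-\sqrt{n/k},\sqrt{n/k}]$ before time $n/4$, and so crosses $k$ of these blocks. When it first reaches the point $jr+\lfloor r/2\rfloor$ of one of them, it has conditional probability at least $c$ of staying in $[jr,(j+1)r)$ for the next $N$ steps. Each trial of this kind is decided before the next one starts. Each success before the exit contributes to $H$. Comparing the first $k$ trials with a binomial variable gives $\bP[H<ck]\le Ce^{-ck}$ for $c$ small.

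Thus $|\theta|\Phi_{n,k}\ge1$ implies $\Lambda_{\lfloor n/2\rfloor}(0)\le Ce^{-ck}$, which is trivial for $k\le2$. The first inequality follows from (\ref{sub}), on considering the least $k$ with $|\theta|\Phi_{n,k}<1$. The second follows from (\ref{inv}). \fin

\subsection{A local limit theorem for deterministic orientations}

In this section $n$ runs through an infinite set of integers, the orientation may depend on $n$, and $a_n\to\infty$ is given. For real numbers $\alpha_n$ and $|\beta_n|\le2$, put
\[
R_y=S(y)-\alpha_n-\beta_ny,\qquad W_n(\xi)=R_{\lfloor m\xi\rfloor}/a_n .
\]
Call $\xi\in\R$ {\em regular} if $\sigma(mJ)/a_n$ is bounded for some open interval $J\ni\xi$. Call it {\em singular} if this ratio tends to infinity for every such $J$. After extracting a subsequence, the ratio has a limit in $[0,\infty]$ for all $J$ with rational endpoints. By (\ref{super}), every point is then regular or singular. Let $U$ be the component of $0$ in the open set of regular points, with $U=\emptyset$ if $0$ is singular.

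If $U\ne\emptyset$, take any $\alpha_n,\beta_n$ for which $W_n$ is bounded in $L^2$ near $0$. The least squares coefficients on a suitable interval will do. Two affine functions which are close on one interval are close on any other, so $W_n$ is bounded in $L^2$ on every compact subset of $U$. After a further extraction,
\[
W_n\to W\ \text{ weakly in }L^2_{\rm loc}(U),\qquad W_n^2\,d\xi\to W^2d\xi+\nu\ \text{ vaguely on }U,
\]
where $\nu$ is a non-negative Radon measure. When all this holds, we say that the orientations {\em converge to} $(U,W,\nu)$. We have just seen that every sequence has a convergent subsequence.

Let $L_s(\xi)$ be the local time of $B$, and let $G$ be an independent standard Gaussian variable. On the event $\mathcal E=\{B([0,1])\subset U\}$, define
\[
\Xi=\int_0^{B_1}W(\xi)\,d\xi-\int_0^1W(B_s)\,dB_s+G\,\Big(\int L_1\,d\nu\Big)^{1/2}.
\]

\begin{proposition}\label{P2}
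Assume that the orientations converge to $(U,W,\nu)$ and that
\begin{equation}\label{T}
\limsup_n\ \sup_{k\ge1}\ \frac{ma_n}{k^{9/4}\,\Phi_{n,k}}<\infty .
\end{equation}
Then the measure $\bP[(\Xi,B_1)\in\cdot\,;\mathcal E]$ has a bounded continuous density $q$, and
\[
\sup_{j+y\equiv n\ ({\rm mod}\ 2)}\Big|\frac{na_n}3\,p_n(j,y)-q\Big(\frac{j-\beta_nn/3}{ma_n},\frac ym\Big)\Big|\longrightarrow0 .
\]
\end{proposition}

\pf Fix $t\ne0$ and put
\[
\theta=\frac t{ma_n},\qquad Z_k=\frac{X_k-\beta_nk/3}{ma_n},\qquad
\hat q_n(t,\xi)=m\,\bE\big[e^{itZ_n};Y_n=\lfloor m\xi\rfloor\big].
\]
Note that $|\hat q_n(t,\xi)|\le Ce^{-c\xi^2}$. We first show that $\hat q_n(t,\cdot)$ converges uniformly.

{\em Step 1: singular points are absorbing.} Let $\xi$ be singular. We claim that, for all $\delta>0$,
\begin{equation}\label{abs}
\Lambda(\delta):=\lim_{\eta\to0}\limsup_n\max_{|y/m-\xi|\le\eta}\Lambda_{\lfloor\delta n\rfloor}(y)=0 .
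\end{equation}
Let $I$ be the smallest interval with integer endpoints containing $m[\xi-\sqrt\delta/6,\xi+\sqrt\delta/6]$. For large $n$ it is good, and $6|I|^2\le\delta n/2-1$. For $\delta'<\delta/2$, Lemma \ref{L1} and (\ref{sub}) give
\[
\Lambda_{\lfloor\delta n\rfloor}(y)\le(1-c_0)\Lambda_{\lfloor\delta'n\rfloor}(y)+\bP_y[Y_{\lfloor\delta'n\rfloor}\notin I].
\]
Hence $\Lambda(\delta)\le(1-c_0)\sup\Lambda+C\delta'/\delta$. Letting $\delta'\to0$ yields $\sup\Lambda=0$. If $U=\emptyset$, this already shows that $\hat q_n(t,\cdot)\to0$ uniformly. So we assume $U\neq\emptyset$ in Steps 2 and 3.

{\em Step 2: weak convergence.} Let $N_k=Z_k-\int_{Y_0/m}^{Y_k/m}W_n$. At level $y$, the increment of $ma_nN$ is $-\beta_n/3$ plus one of $-R_y$, $R_{y-1}$, $\eps_y$, according as the step is up, down or horizontal. So $N$ is a martingale. Since $3m^2=2n$, its predictable brackets are
\begin{equation}\label{br}
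\langle N\rangle_k=\frac1n\sum_{l<k}\frac{R_{Y_l}^2+R_{Y_l-1}^2+O(1)}{2a_n^2},\qquad
\langle N,Y/m\rangle_k=-\frac1n\sum_{l<k}\frac{R_{Y_l}+R_{Y_l-1}}{2a_n}.
\end{equation}
We use the invariance principle for local times \cite{Bo}. It says that $Y_{\lfloor ns\rfloor}/m$ and $\frac mn\#\{l<ns:Y_l=\lfloor m\xi\rfloor\}$ converge jointly in law to $B_s$ and $L_s(\xi)$, for the uniform topology on $[0,1]\times\R$.

Let $U'\subset U$ be a compact interval with $0$ in its interior, and let $\tau$ be the exit time of $Y/m$ from $U'$. Choose a continuous $\chi$ with compact support in $U$, equal to $1$ on $U'$. Multiply each increment $N_{l+1}-N_l$ by $\chi(Y_l/m)$. The resulting martingale has jumps $O(m^{-1/2})$, because $W_n$ is locally bounded in $L^2$. By (\ref{br}), its brackets at time $ns$ converge, jointly with the vertical walk, to
\[
\int_0^s(\chi W)^2(B_u)\,du+\int\chi^2L_s\,d\nu\qquad\text{and}\qquad-\int_0^s(\chi W)(B_u)\,du .
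\]
The martingales are therefore tight. In any joint limit, $(N^\infty,B)$ is a pair of continuous local martingales with these brackets (\cite{JS}, Chapters VI and IX). Then $N^\infty+\int(\chi W)(B)\,dB$ is orthogonal to $B$ and has bracket $\int\chi^2L_s\,d\nu$. By Knight's theorem (\cite{RY}, Theorem V.1.9), it is a Brownian motion independent of $B$, run with this clock. So for bounded continuous $\varphi$,
\[
\bE[e^{itZ_n}\varphi(Y_n/m);\tau>n]\longrightarrow\bE[e^{it\Xi}\varphi(B_1);B([0,1])\subset U'].
\]
By the strong Markov property, the contribution of $\{\tau\le n\}$ has modulus at most $\|\varphi\|_\infty$ times
\[
\bP[(1-\delta)n<\tau\le n]+\bE[\Lambda_{\lfloor\delta n\rfloor}(Y_\tau);\tau\le n].
\]
For $\delta\le1/2$, the limit of the first term is at most $C\delta$, uniformly in $U'$. The second term vanishes when $n\to\infty$ and then $U'\uparrow U$. Indeed, a finite endpoint of $U$ is singular, so (\ref{abs}) applies there, while an exit towards an infinite endpoint becomes improbable. Hence
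\begin{equation}\label{weak}
\bE[e^{itZ_n}\varphi(Y_n/m)]\longrightarrow\bE[e^{it\Xi}\varphi(B_1);\mathcal E].
\end{equation}

{\em Step 3: equicontinuity.} We show that, for each $\xi\in\R$, the oscillation of $\hat q_n(t,\cdot)$ on $[\xi-\eta,\xi+\eta]$ vanishes when $n\to\infty$ and then $\eta\to0$. At a singular point this follows from (\ref{abs}), (\ref{sub}) and the symmetry of $P_\theta^n$.

Let $\xi$ be regular, not necessarily in $U$. Choose $\alpha_n',\beta_n'$ so that the corresponding $W_n'$ is bounded in $L^2(J)$ for an open interval $J\ni\xi$, and define $Z'$, $N'$ accordingly. Let $k=\lfloor\delta n\rfloor$ with $\delta\le1/2$, and let $y/m$ range over a compact neighbourhood of $\xi$ in $J$. The expected time spent at any level before time $k$ is $O(\sqrt k)$. By (\ref{br}), $N'$ stopped on leaving $mJ$ has second moment $O(\sqrt\delta)$ at time $k$. Before this exit, $|Z_k'-N_k'|\le C(|Y_k-y|/m)^{1/2}$. The exit occurs by time $k$ with probability $O(\delta)$. Therefore
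\[
\sum_z\big|e^{-i\theta\beta_n'k/3}P_\theta^k(y,z)-P_0^k(y,z)\big|\le\bE_y|e^{itZ_k'}-1|=O(\delta^{1/4}).
\]
Now use the symmetry of the kernels and $|P_\theta^{n-k}(0,z)|\le C/m$. Up to a factor of modulus one independent of $y$, we find that $\hat q_n(t,y/m)$ equals
\[
m\sum_zP_\theta^{n-k}(0,z)P_0^k(z,y)+O(\delta^{1/4}).
\]
The first term is $(C/\delta)$-Lipschitz in $y/m$, because $|P_0^k(z,y+1)-P_0^k(z,y)|\le C/k$. This proves the claim.

{\em Step 4: inversion.} By Steps 2 and 3 and the Gaussian bound, $\hat q_n(t,\cdot)$ converges uniformly to a continuous density $\hat q(t,\cdot)$ of the measure $\bE[e^{it\Xi};B_1\in d\xi,\mathcal E]$. By Proposition \ref{P1} and (\ref{T}), for large $n$ and $|t|\le\pi ma_n/2$ we have $|\hat q_n(t,\xi)|\le C\exp(-c|t|^{4/9})$. So $q(z,\xi)=\frac1{2\pi}\int e^{-itz}\hat q(t,\xi)\,dt$ is the required density. Finally, (\ref{inv}) reads
\[
\frac{na_n}3\,p_n(j,y)=\frac1{2\pi}\int_{|t|\le\pi ma_n/2}e^{-it(j-\beta_nn/3)/(ma_n)}\,\hat q_n(t,y/m)\,dt ,
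\]
and dominated convergence concludes. \fin

\subsection{Roughness of the random orientations}

Write $v_y=v(T^yx)$. For a bounded interval $J$, let $w_J$ be the function which vanishes outside $J$, is affine on each third of $J$, and takes the values $0,-1,1,0$ at the four division points.

\begin{lemma}\label{L2}
There is an absolute constant $C$ such that, for all $x$, $J$ and $s\ge1$,
\[
\pee^{(x)}[\sigma(J)\le s]\le Cs\Big(1+\sum_yw_J(y)^2v_y\Big)^{-1/2}.
\]
\end{lemma}

\pf The derivative $w_J'$ is orthogonal to affine functions and is bounded by $6/|J|$. Hence $|\sum_yw_J(y)\eps_y|=|\int w_J'S|\le6\,d(S,J)$. Apply the Berry--Esseen inequality to this sum of independent bounded variables. \fin

\begin{lemma}\label{L3}
For $\mu$-a.e.\ $x$ with $\bar v(x)>0$, there is $c_1=c_1(x)>0$ such that, for all integers $n,k,h\ge1$,
\[
\pee^{(x)}\big[\Phi_{n,k}<c_1n^{3/4}k^{-9/4}h^{-1/2}\big]\le2e^{-c_1kh}.
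\]
\end{lemma}

\pf Here constants may depend on $x$. By Birkhoff's theorem, the averages of $v_y$ over $(0,\ell]$ and over $(-\ell,0]$ exceed $\bar v/2$ for $\ell\ge\ell_0$. Call an $\ell$-block $[z,z+\ell]$ {\em active} if $\sum_{z<y\le z+\ell}v_y\ge\bar v\ell/4$. In an $\ell$-block $I$, at most $C(\eta\ell+1)$ integers satisfy $|w_I(y)|<\eta$. Since $v_y\le1$, an active block has $\sum w_I(y)^2v_y\ge c\ell$, provided $\ell_0$ is large. By Lemma \ref{L2}, after increasing $\ell_0$ again, there is $c_2>0$ such that an active block satisfies $d(S,I)\ge c_2\sqrt\ell$ with probability at least $1/2$. Call a block with this last property {\em rough}.

Let $h_0=\lceil32/\bar v\rceil$, $\rho=\sqrt n\,k^{-3/2}$ and $\ell=\lfloor\rho/(h_0h)\rfloor$. The threshold in the statement is $c_1\rho^{3/2}h^{-1/2}$. If $\ell<\ell_0$, it is at most $c_1\sqrt{h_0\ell_0}\,\rho$. By (\ref{triv}) the event is then empty for $c_1$ small.

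Let $\ell\ge\ell_0$. The interval $[0,h_0kh\ell]\subset[0,\sqrt{n/k}]$ consists of $h_0kh$ blocks of length $\ell$. A proportion at least $\bar v/4$ of them are active. By independence, a proportion at least $\bar v/16$ are rough, except with probability $e^{-ckh}$. Group them into $h_0k$ blocks of length $r=h\ell$. In at least $h_0k\bar v/32\ge k$ of these $r$-blocks, the proportion of rough sub-blocks is at least $\bar v/32$. By (\ref{super}), such an $r$-block $I$ satisfies $r\sigma(I)\ge ch\ell^{3/2}\ge c\rho^{3/2}h^{-1/2}$. The negative half-line is treated in the same way. \fin

For the exact constant we need the following Gaussian estimate. For all $g\in L^2[0,1]$ and $s>0$,
\begin{equation}\label{CM}
\E\exp\Big(-\frac{s^2}2\,d(\cB+g,[0,1])^2\Big)\le(1+s^2)(\cosh s)^{-1/2}.
\end{equation}
Indeed, by Anderson's inequality the left side is largest for $g=0$. The Cameron--Martin formula states that $\E\exp(-\frac{s^2}2\int_0^1\cB^2)=\prod_i(1+s^2e_i)^{-1/2}=(\cosh s)^{-1/2}$, where $1\ge e_1\ge e_2\ge\cdots$ are the eigenvalues of the covariance. After projection onto a subspace of codimension two, the $i$-th eigenvalue is at least $e_{i+2}$. This gives (\ref{CM}).

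Put $\lambda_n=\log\log n$. The next lemma is a localized form of the lower bound in the law $\liminf_{t\to\infty}t^{-2}\log\log t\int_0^t\cB^2=1/8$ of Donsker and Varadhan \cite{DV}.

\begin{lemma}\label{L4}
For $\mu$-a.e.\ $x$ with $\bar v=\bar v(x)>0$, the following holds $\pee^{(x)}$-almost surely. Let $a_n^2=\bar vm/(8\lambda_n)$. If the orientation converges to $(U,W,\nu)$ along a subsequence, then the density $V$ of the absolutely continuous part of $\nu$ satisfies $\int_Ud\xi/V(\xi)\le1$.
\end{lemma}

\pf We first show that, for every bounded interval $J$ and every $u>0$,
\begin{equation}\label{small}
\pee^{(x)}\big[d(S,mJ)^2\le ua_n^2\big]\le(\log n)^{-|J|/u+o(1)} .
\end{equation}
Fix $\eta>0$. Choose $s$ so large that the right side of (\ref{CM}) is less than $e^{-(1-\eta)s/2}$. Divide $mJ$ into $h=\lfloor4|J|\lambda_n/(us)\rfloor$ intervals $I_i$ of length $\ell=m|J|/h$.

The variances are evenly spread on most of these intervals. To see this, let $G_l=|l^{-1}\sum_{0\le y<l}v\circ T^y-\bar v|$. Taking the supremum over subintervals $I'$ of $I_i$, we have
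\[
\delta_i:=\sup_{I'}\frac1\ell\Big|\sum_{y\in I'}(v_y-\bar v)\Big|\le\frac1\ell\sum_{y\in I_i}G_l(T^yx)+\frac{Cl}\ell .
\]
By Birkhoff's theorem, $\limsup_nh^{-1}\sum_i\delta_i\le\E_\mu[G_l|\mathcal I](x)$. The right side tends to $0$ as $l\to\infty$, for a.e.\ $x$. So $\delta_i\to0$ uniformly outside a set of $o(h)$ indices.

For the remaining indices, the invariance principle for independent bounded variables applies uniformly to the centered increments of $S$ on $I_i$. The functionals $F\mapsto\exp(-\frac{s^2}2d(F+g,[0,1])^2)$ are bounded and Lipschitz uniformly in $g$, so the mean of $S$ can be absorbed in $g$. Write $d_i^2=d(S,I_i)^2/(\bar v\ell)$. By (\ref{CM}), for these indices and large $n$,
\[
\E^{(x)}e^{-s^2d_i^2/2}\le e^{-(1-\eta)s/2}.
\]
By (\ref{super}), the event in (\ref{small}) implies $\sum d_i^2\le h^2u/(8|J|\lambda_n)\le h/(2s)$. The $d_i$ are independent, so Markov's inequality bounds its probability by
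\[
\exp\Big(\frac{hs}4-(1-\eta-o(1))\frac{hs}2\Big)=\exp\Big(-(1-2\eta-o(1))\frac{|J|\lambda_n}u\Big).
\]
This proves (\ref{small}).

Now take finitely many non-overlapping intervals $J_i$ with rational endpoints, and rationals $u_i>0$ with $\sum|J_i|/u_i>1$. We claim that almost surely
\begin{equation}\label{BC}
\text{for every large }n\text{, there is }i\text{ with }d(S,mJ_i)^2>u_ia_n^2 .
\end{equation}
Choose compact intervals $J_i'$ in the interior of $J_i$, and $u_i'>u_i|J_i|/|J_i'|$, with $\sum|J_i'|/u_i'>1$. Let $n_l=\lceil e^{l/\log l}\rceil$. By (\ref{small}), independence and the Borel--Cantelli lemma, (\ref{BC}) holds for $(J_i',u_i')$ along $(n_l)$. Since $n_{l+1}/n_l\to1$, inequality (\ref{super}) gives (\ref{BC}) itself.

Work on the event where (\ref{BC}) holds for all such families, and let $(U,W,\nu)$ be a subsequential limit. For a compact interval $J\subset U$, along this subsequence,
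\[
\limsup_n\frac{d(S,mJ)^2}{a_n^2}\le u(J):=d(W,J)^2+\frac{\nu(J)}{|J|}.
\]
Hence $\sum|J|/u(J)\le1$, the sum being over the closed dyadic intervals of a given generation contained in $U$. By Lebesgue's differentiation theorem, $u(J)\to V(\xi)$ as $J$ shrinks to $\xi$, for a.e.\ $\xi$. Fatou's lemma concludes. \fin

\subsection{Proof of the law of the iterated logarithm}

Clearly $\kappa>0$. Let $L^b$ be the local time of the bridge, and let $V$ be admissible in (\ref{kappa}). If $\int L^bV<\infty$, the Cauchy--Schwarz inequality gives $1=\int L^b\le(\max L^b)^{1/2}(\int L^bV)^{1/2}$. Hence $\kappa\le\bE[(\max L^b)^{1/2}]<\infty$.

\medskip\noindent{\bf Upper bound.} Let $a_n^2=\bar vm/(8\lambda_n)$. Apply Lemma \ref{L3} with $n=2^l$ and $h=\lceil2c_1^{-1}\log l\rceil$, and sum over $k$ and $l$. Since $\Phi_{n,k}$ is monotone in $n$, the Borel--Cantelli lemma shows that (\ref{T}) holds almost surely.

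Take a subsequence along which $na_np_n^*$ tends to its upper limit and the orientation converges to some $(U,W,\nu)$. Extend the function $V$ of Lemma \ref{L4} by $+\infty$ outside $U$. After a change on a null set, it is admissible in (\ref{kappa}), and so are its translates. For $t\neq0$, consider the Feynman--Kac kernel at time one,
\[
F_t(\xi,\xi')=\frac{e^{-(\xi-\xi')^2/2}}{\sqrt{2\pi}}\,
\bE\exp\Big(-\frac{t^2}2\int_0^1V\big(\xi+s(\xi'-\xi)+b_s\big)\,ds\Big).
\]
It is the square of the symmetric kernel at time $1/2$, so $2F_t(0,\xi)\le F_t(0,0)+F_t(\xi,\xi)$. Integrating in $t$ gives $\int F_t(\xi,\xi)\,dt\le\kappa$ for every $\xi$. Given $B$, on $\mathcal E$, the variable $\Xi$ is Gaussian with variance at least $\int_0^1V(B_s)\,ds$. Therefore
\[
q(z,\xi)\le\frac1{2\pi}\int_\R F_t(0,\xi)\,dt\le\frac\kappa{2\pi}
\]
for a.e.\ $(z,\xi)$, and $q\le\kappa/(2\pi)$ everywhere by continuity. Proposition \ref{P2} gives $\limsup na_np_n^*\le3\kappa/(2\pi)$. The first part of Theorem \ref{T1} follows, because
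\[
na_n=\frac{\sqrt{\bar v}}{2\cdot6^{1/4}}\ \frac{n^{5/4}}{\sqrt{\lambda_n}} .
\]

Now assume (\ref{SA}), and take $a_n^2=\varsigma^2m/(8\lambda_n)$ instead. Condition (\ref{T}) still holds. The proofs of (\ref{small}) and (\ref{BC}) apply to $\varsigma\cB$ directly, and $S(m\,\cdot)-\varsigma\cB(m\,\cdot)=o(a_n)$ locally uniformly. So the upper bound holds with $K/\varsigma$.

\medskip\noindent{\bf Lower bound.} Let $\kappa'<\kappa$. There are $\varrho>0$ and a positive step function $V$ on $[-\varrho,\varrho]$ such that
\begin{equation}\label{step}
\iota:=\int_{-\varrho}^\varrho\frac{d\xi}{V(\xi)}<1,\qquad
\bE\Big[\Big(\int_0^1V(b_s)\,ds\Big)^{-1/2};\ \max|b|<\varrho\Big]>\kappa'.
\end{equation}
Indeed, start from a nearly optimal $V$ and replace $1/V$ by $(1-\eta)/V+\frac\eta4e^{-|\xi|}$. This costs at most a factor $\sqrt{1-\eta}$, makes the constraint strict, and makes $V$ locally bounded. Next replace $1/V$ by its averages on small dyadic intervals. The resulting functions converge to $V$ a.e.\ and locally boundedly, so Fatou's lemma applies. Finally take $\varrho$ large.

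Let $\mathcal O_\eta$ be the set of functions $g$ such that $|\int_0^\xi g|+|\int_0^\xi(g^2-V)|<\eta$ for all $|\xi|\le\varrho$. The process $\Gamma_n=\varsigma\cB(m\,\cdot)/a_n$ has the law of $\sqrt{8\lambda_n}\,\cB$. Let $\mathbb Q_n$ be the law of the process on $[-\varrho,\varrho]$ which solves
\[
d\Gamma=-\frac{4\lambda_n}{V(\xi)}\,\Gamma\,d\xi+\sqrt{8\lambda_n}\,d\cB,\qquad\Gamma(0)=0,
\]
on $[0,\varrho]$, and solves the reflected equation independently on $[-\varrho,0]$. This process is centered Gaussian. Its covariance is at most $Ce^{-c\lambda_n|\xi-\xi'|}$, and its variance tends to $V(\xi)$ for a.e.\ $\xi$. Hence $\mathbb Q_n[\mathcal O_\eta]\to1$. By Girsanov's formula, the entropy of $\mathbb Q_n$ relative to the law of $\Gamma_n$ is
\[
\mathcal H_n=\lambda_n\int_{-\varrho}^\varrho\frac{\E_{\mathbb Q_n}[\Gamma(\xi)^2]}{V(\xi)^2}\,d\xi\sim\iota\lambda_n .
\]
The entropy inequality now gives
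\[
\pee[\Gamma_n\in\mathcal O_\eta]\ge\exp\Big(-\frac{\mathcal H_n+\log2}{\mathbb Q_n[\mathcal O_\eta]}\Big)=(\log n)^{-\iota+o(1)} .
\]

These probabilities are not summable along $n_l=2l^l$. Write $m_l=\sqrt{2n_l/3}$. Let $\Gamma'_l$ be obtained from $\Gamma_{n_l}$ by suppressing the increments of $\cB$ on $[-\varrho m_{l-1},\varrho m_{l-1}]$. The restrictions of the $\Gamma_l'$ to $[-\varrho,\varrho]$ are independent. Since $m_{l-1}/m_l\le l^{-1/2}$, the probabilities $\pee[\sup|\Gamma_l'-\Gamma_{n_l}|>l^{-1/8}]$ are summable. By the two Borel--Cantelli lemmas, almost surely $\Gamma_l'\in\mathcal O_{2\eta}$, and then $\Gamma_{n_l}\in\mathcal O_{3\eta}$, for infinitely many $l$.

Let $\eta\to0$ and use (\ref{SA}). Almost surely, there is a sequence of even integers along which the orientation converges to some $(U,W,\nu)$, with $\alpha_n=\beta_n=0$, $U\supset(-\varrho,\varrho)$, and $W=0$, $\nu=V\,d\xi$ on $(-\varrho,\varrho)$. Keep only the paths that stay in this interval, and put $A_\xi=\int_0^1V(b_s+s\xi)\,ds$. For a.e.\ $(z,\xi)$,
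\[
q(z,\xi)\ge\frac{e^{-\xi^2/2}}{2\pi}\,\bE\Big[A_\xi^{-1/2}e^{-z^2/(2A_\xi)};\ \max_s|b_s+s\xi|<\varrho\Big].
\]
The continuity of $q$, Fatou's lemma and (\ref{step}) give $q(0,0)\ge\kappa'/(2\pi)$. By Proposition \ref{P2}, $\limsup na_np_n(0,0)\ge3\kappa'/(2\pi)$. Letting $\kappa'\uparrow\kappa$ completes the proof of Theorem \ref{T1}. \fin

\subsection{Proof of the annealed bound}

Assume (\ref{C}). For an $r$-block $I$ with halves $J_1,J_2$, put
\[
D(I)=\sqrt r\sum_{i=1,2}\Big(1+\sum_yw_{J_i}(y)^2v_y\Big)^{-1/2},\qquad\Theta(I)=\frac{\sqrt r}{\sigma(I)}.
\]
If $r\ge24$, then $|w_{J_i}|\ge1/2$ on at least $r/24$ consecutive integers. By Jensen's inequality, $D(I)$ is at most $C$ times an average of values $v_y^{-1/2}$. If $r<24$, then $D(I)\le C$. Since $\mu$ is invariant and $v\le1$, the family $(D(I))_I$ is uniformly integrable, and $\E_\mu D(I)\le C\int v^{-1/2}d\mu$.

The variables $\sigma(J_1)$, $\sigma(J_2)$ are independent under $\pee^{(x)}$, and both are at most $\sqrt2\,\sigma(I)$. Lemma \ref{L2} gives $\pee^{(x)}[\Theta>sD]\le Cs^{-2}$ for all $s>0$. Therefore
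\[
\E_\mu\Theta\le C\,\E_\mu D,\qquad\E_\mu[\Theta;\Theta>s^2]\le C\,\E_\mu[D;D>s]+Cs^{-1}\E_\mu D ,
\]
and the family $(\Theta(I))_I$ is uniformly integrable too.

In Proposition \ref{P1}, bound $\Phi_{n,k}$ from below using the $2k$ blocks of length $r_k=\lfloor\sqrt n\,k^{-3/2}\rfloor$ nearest to the origin. We get
\begin{equation}\label{ann}
n^{5/4}p_n^*\le C\sum_{k^3\le n}e^{-ck}k^{9/4}\sum_{j=-k}^{k-1}\Theta\big([jr_k,(j+1)r_k]\big)+Cn^{3/4}e^{-cn^{1/3}}.
\end{equation}
This proves the first part of Theorem \ref{T2}. It also shows that $(n^{5/4}p_n^*)_n$ is uniformly integrable. The second part is proved at the end of the next section. \fin

\subsection{Proof of the local limit theorem}

Take $a_n=\sqrt m$ and $\alpha_n=\beta_n=0$. For a.e.\ $x$, Birkhoff's theorem and the invariance principle show that $W_n-\E^{(x)}W_n$ converges in law under $\pee^{(x)}$ to $\sqrt{\bar v}\,\cB$. This limit does not depend on $x$. So under $\pee_\mu$, the process $W_n$ converges in law to $W$ in $L^2_{\rm loc}(\R)$. By Lemma \ref{L3}, the variables $A_n=\sup_km^{3/2}k^{-9/4}/\Phi_{n,k}$ are tight.

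By Skorokhod's representation theorem, every subsequence has a further subsequence along which we may assume that $(W_n,A_n)$ converges almost surely. The orientations then converge to $(\R,W,0)$, and (\ref{T}) holds. Since $na_n/3=m^{5/2}/2$, Proposition \ref{P2} gives the existence of $q_W$ and the second part of Theorem \ref{T3}. The convergence of expectations follows from (\ref{ann}).

It remains to prove that $q_W(0,0)>0$. Condition on $\Sigma$ and apply (\ref{CM}) with $s=k^{1/6}$. By scaling and the Borel--Cantelli lemma, almost surely, for all large $k$,
\[
d\big(W,[j/k,(j+1)/k]\big)>k^{-2/3}\qquad(-k^2\le j<k^2).
\]
Fix such a $k$, and let $|t|\ge k^{5/3}$, $\theta=t/m^{3/2}$ and $r=\lceil m/k\rceil$. For large $n$, the $2k^2$ $r$-blocks nearest to the origin are good, and they cover $[-km,km]$. The walk $Y$ leaves this interval before time $n$ with probability at most $Ce^{-ck^2}$. Hence (\ref{kill}), with $h=\lfloor k^2/9\rfloor$, and (\ref{sub}) give $|\hat q(t,\xi)|\le Ce^{-ck^2}$.

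Thus $\hat q(t,\xi)=O(e^{-c|t|^{6/5}})$, and $q_W(\cdot,\xi)$ is real analytic. Its integral is the Gaussian density at $\xi$, for a.e.\ $\xi$. So $q_W>0$ almost everywhere. The symmetry of $P_\theta^n$ gives $p_{2n}(0,0)=\sum_{j,y}p_n(j,y)\,p_n(-j,y)$. Along our subsequence, Proposition \ref{P2} and Fatou's lemma yield
\[
\liminf_n m^{5/2}p_{2n}(0,0)\ge2\iint q_W(z,\xi)\,q_W(-z,\xi)\,dz\,d\xi>0\quad\text{almost surely.}
\]
The variables $m^{5/2}p_{2n}(0,0)$ converge in law to a constant multiple of $q_W(0,0)$, which is therefore almost surely positive. \fin

If $W=\varsigma\cB$ in law, then $q_W(0,0)$ has the law of $q_\cB(0,0)/\varsigma$. In that case, under (\ref{C}),
\begin{equation}\label{C0}
\E_\mu[p_{2n}(0,0)]\sim C_0\,\varsigma^{-1}n^{-5/4},
\end{equation}
where $C_0\in(0,\infty)$ is the constant of the i.i.d.\ lattice.

We can now prove the second part of Theorem \ref{T2}. Let $E=(0,1]\times\{-1,1\}$, and let $\mu$ be the product of the given law and the uniform law. Put $T(u,i)=(u,-i)$ and $f(u,i)=\frac12(1+i\sqrt{1-u})$. Then $v(u,i)=u$ and $\int f\,d\mu=1/2$. On each ergodic component the Birkhoff sums of $2f-1$ are bounded, so (\ref{C0}) holds there with $\varsigma^2=u$. By Fatou's lemma, $\liminf n^{5/4}\,\E_\mu[p_{2n}(0,0)]\ge C_0\int v^{-1/2}d\mu=\infty$. \fin

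\section{Examples}

Suppose that $\bar v$ is a positive constant and that the Birkhoff sums of $2f-1$ and of $v-\bar v$ are bounded. On each half-line, Skorokhod's embedding represents $S(y)-\E^{(x)}S(y)$ as a Brownian motion at a time $\tau_y$. These times have independent increments, with means $v_y$ and bounded variances. So $\tau_y=\bar v|y|+O(|y|^{2/3})$ almost surely, and (\ref{SA}) holds with $\varsigma^2=\bar v$. Theorem \ref{T3} applies with $\Sigma=0$. The first two examples are of this kind.

\medskip\noindent{\bf 1. Periodic systems:} Let $T$ exchange two points, at which $f$ equals $p$ and $1-p$, with $0<p\le1/2$. Then $\bar v=4p(1-p)$ takes any value in $(0,1]$, and the first part of Theorem \ref{T1} is an equality. For $p=1/2$ we obtain, on almost every i.i.d.\ lattice,
\[
\limsup_{n\to\infty}\frac{n^{5/4}\,\bP[M_n=(0,0)]}{\sqrt{\log\log n}}=K .
\]

\medskip\noindent{\bf 2. Rotations:} Let $T$ be any irrational rotation of the circle and $f(x)=\cos^2(2\pi x)$. This function violates (\ref{C}), and its case was left open in \cite{GL}. Here $2f-1=\cos4\pi x$ and $v-\frac12=-\frac12\cos8\pi x$ have bounded Birkhoff sums. The law of the iterated logarithm thus holds with constant $\sqrt2\,K$. The variables $D(I)$ of Section 3.5 are bounded, so (\ref{C0}) also holds, with $\varsigma^2=1/2$.

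\medskip\noindent{\bf 3. Shifts:} Consider an ergodic shift, or any ergodic system, with $\bar v>0$. Suppose that the Birkhoff sums of $2f-1$ satisfy the functional central limit theorem with variance $\varsigma_T^2\ge0$. Then Theorem \ref{T3} applies, and under (\ref{C}) we get (\ref{C0}) with $\varsigma^2=\bar v+\varsigma_T^2$.

Some assumption on these sums is necessary. Let $T$ be the shift of a fractional Gaussian noise $(g_y)$ of index $H\in(1/2,1)$, which is mixing. Take $f=\frac12+\frac14\,{\rm sgn}\,g_0$, so that $v=3/4$ and (\ref{C}) holds. By Taqqu's theorem for functions of Hermite rank one \cite{Ta}, the partial sums of ${\rm sgn}\,g_y$ at scale $r$, divided by $r^H$, converge in law to a non-degenerate fractional Brownian motion. The same then holds for $S$. So $\Theta([0,r])\to0$ in probability, and in $L^1$ by uniform integrability. Now (\ref{ann}) gives $\E_\mu[p_n^*]=o(n^{-5/4})$. Condition (\ref{C}) alone therefore yields the upper bound of order $n^{-5/4}$, but not an equivalent of that order.

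\section{Comments}

The constant $K$ has a simple meaning. At the exceptional times, the rescaled function $S$ oscillates rapidly with mean square $V(\xi)$ near the level $m\xi$. The walk then behaves like a diffusion whose horizontal diffusivity is $V$. Such a profile has probability about $(\log n)^{-\int1/V}$, and (\ref{kappa}) selects the best profile among those that keep occurring. We do not know a closed form for $\kappa$.

When $f$ is an indicator function, the walk may be recurrent or transient \cite{B1,B3}, and no universal summable bound is possible. Propositions \ref{P1} and \ref{P2} remain valid in that case. They reduce upper bounds and local limit theorems to the study of the Birkhoff sums of $2f-1$.

\begin{thebibliography}{99}

\bibitem{BC} J. Bedrossian, M. Coti Zelati. Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows. {\em Arch. Ration. Mech. Anal.} 224 (2017).

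\bibitem{Bo} A. N. Borodin. On the asymptotic behavior of local times of recurrent random walks with finite variance. {\em Theory Probab. Appl.} 26 (1982), 758--772.

\bibitem{B1} J. Br\'emont. On planar random walks in environments invariant by horizontal translations. {\em Markov Process. Related Fields} 22 (2016), 267--310.

\bibitem{B2} J. Br\'emont. Markov chains in a stratified environment. {\em ALEA} 14 (2017), 751--798.

\bibitem{B3} J. Br\'emont. Planar random walk in a stratified quasi-periodic environment. arXiv:2007.01573.

\bibitem{CP} M. Campanino, D. P\'etritis. Random walks on randomly oriented lattices. {\em Markov Process. Related Fields} 9 (2003), 391--412.

\bibitem{CGPS} F. Castell, N. Guillotin-Plantard, F. P\`ene, B. Schapira. A local limit theorem for random walks in random scenery and on randomly oriented lattices. {\em Ann. Probab.} 39 (2011), 2079--2118.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan. On laws of the iterated logarithm for local times. {\em Comm. Pure Appl. Math.} 30 (1977), 707--753.

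\bibitem{G} G. Gaudron. Scaling laws and convergence for the advection-diffusion equation. {\em Ann. Appl. Probab.} 8 (1998), 649--663.

\bibitem{GHS} N. Guillotin-Plantard, Y. Hu, B. Schapira. The quenched limiting distributions of a one-dimensional random walk in random scenery. arXiv:1307.2277.

\bibitem{GL} N. Guillotin-Plantard, A. Le Ny. Transient random walks on 2d-oriented lattices. {\em Teor. Veroyatn. Primen.} 52 (2007), 815--826. arXiv:math/0601102.

\bibitem{JS} J. Jacod, A. N. Shiryaev. {\em Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{MM} G. Matheron, G. de Marsily. Is transport in porous media always diffusive? A counterexample. {\em Water Resour. Res.} 16 (1980), 901--917.

\bibitem{P} F. P\`ene. Transient random walk in $\Z^2$ with stationary orientations. {\em ESAIM Probab. Stat.} 13 (2009), 417--436.

\bibitem{RY} D. Revuz, M. Yor. {\em Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

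\bibitem{Ta} M. S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. {\em Z. Wahrsch. Verw. Gebiete} 31 (1975), 287--302.

\bibitem{W} D. Wei. Diffusion and mixing in fluid flow via the resolvent estimate. arXiv:1811.11904.

\end{thebibliography}

\end{document}
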